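# A short proof of Rochet's theorem on complex outliers of Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rochet described the outliers of a Hermitian random matrix under a finite-rank perturbation that need not be Hermitian. A Jordan block of size $p$ produces $p$ outliers, which asymptotically form a regular polygon of size $N^{-1/(2p)}$. We give a short, self-contained proof. After one column operation per Jordan block, the rescaled characteristic determinant converges column by column, and the joint limit law can be read off. The proof also covers critical points of the Cauchy transform. The original statement needs some corrections, and we show by examples that they are unavoidable.

## 1. Introduction

The main result of Rochet [R] has two parts: the location of the outliers (Theorem 2.3) and their joint fluctuations (Theorem 2.10). All references to [R] are to its arXiv version.

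**Known proofs.** The location follows from a standard determinant identity and Rouché's theorem, as in [BN, T], and we keep that argument. The difficulty lies in the fluctuations, because Jordan blocks of different sizes act on different scales and interact. The following methods are known.

- Rochet refers this step to Benaych-Georges and Rochet [BR, Lemma 5.1], who expand a determinant and identify its leading terms.
- For matrices with independent entries, Rajagopalan [Ra] uses the Lidskii–Vishik–Lyusternik perturbation theorem. Lidskii's proof [L, MBO] is the simplest earlier argument we know. For each block size, it scales rows and columns by two specially chosen diagonal matrices, checks block by block that the scaled matrix has a limit, and evaluates the limiting determinant by elimination.
- Other approaches to that theorem use Newton diagrams [LN, MBO], or a Grushin problem and a Neumann series [SZ].

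**What is new.** Our proof rests on the following identity for a Jordan chain $v_1,\dots,v_\ell$ of $A$ with eigenvalue $\theta$:
$$
(\theta+w-A)(v_1+wv_2+\dots+w^{\ell-1}v_\ell)=w^\ell v_\ell. \tag{1}
$$
The identity is classical (see [SZ, §2.2]), and elimination of this kind is the last step of Lidskii's proof. The simplification is to use it *first*, on the perturbed matrix.

Then only one column per block has to be rescaled, and no row does. The two-sided scaling and its bookkeeping disappear, and no determinant expansion, Newton diagram or series inversion replaces them. The perturbation enters only through its limit, so the argument applies directly to a random resolvent.

The whole proof is in Sections 3 and 4 and uses only textbook tools. It needs no independence assumption and controls only finitely many derivatives of the resolvent. It also gives the fluctuations at critical points of the Cauchy transform $G$, which [R] does not treat.

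**Corrections to the statement.** As printed, the result of [R] is inaccurate in four respects. Section 5 gives counterexamples.

1. The number of outliers near a limit point $\xi$, and their rates, change when $G'(\xi)=0$.
2. The scalar factor in the limit matrix should be $\theta^2(-\theta^2G'(\xi))^{-p}$, not $\theta$.
3. The limit matrix is a Schur complement, whose existence does not follow from the assumptions of [R].
4. The limit need not have a density, and can even be deterministic.

We prove the convergence statement whenever the Schur complements exist, and the density statement whenever the input has a density. Section 6 shows that for both ensembles treated in [R], the Schur complements exist and the limit has no deterministic coordinate.

## 2. Statement

Let $H_N$ be a random Hermitian $N\times N$ matrix, $U_N$ a random $N\times d$ matrix with $U_N^*U_N=I$, and $A$ a fixed complex $d\times d$ matrix. We study
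$$
\widetilde H_N=H_N+U_NAU_N^*.
$$
Eigenvalues are counted with algebraic multiplicity, and scalars stand for multiples of the identity.

Let $\mu$ be a compactly supported probability measure on $\mathbb R$. Put $\Omega=\mathbb C\setminus\operatorname{supp}\mu$ and
$$
G(z)=\int\frac{\mu(dx)}{z-x},\qquad
G_N(z)=\frac1N\operatorname{Tr}(z-H_N)^{-1},\qquad
W_N(z)=U_N^*(z-H_N)^{-1}U_N .
$$

**(H1)** In probability, $\max_{\lambda\in\operatorname{spec}H_N}\operatorname{dist}(\lambda,\operatorname{supp}\mu)\to0$. Also, $G_N(z)\to G(z)$ and $W_N(z)\to G(z)I$ in probability for each nonreal $z$.

Let $S$ be the set of $\xi\in\Omega$ such that $\theta G(\xi)=1$ for some eigenvalue $\theta$ of $A$. To each $\xi\in S$ we attach this $\theta$, its multiplicity $k$, and the numbers $\nu\ge1$ and $c\ne0$ defined by
$$
1/G(z)=\theta+c(z-\xi)^\nu+O\big((z-\xi)^{\nu+1}\big). \tag{2}
$$
They exist because $\Omega$ is connected and $G$ is not constant. The usual case is $G'(\xi)\ne0$, where $\nu=1$ and $c=-\theta^2G'(\xi)$. We mostly suppress the dependence on $\xi$.

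**Theorem 1 (location).** *Assume (H1). Let $D$ be an open set with $\overline D\subset\Omega$ and $\partial D\cap S=\emptyset$. With probability tending to one, $\widetilde H_N$ has exactly $\sum_{\xi\in S\cap D}\nu_\xi k_\xi$ eigenvalues in $D$.*

Thus exactly $\nu k$ outliers tend to each $\xi\in S$, and there are no others at a fixed distance from the support.

### The limit matrices

Fix a Jordan basis of $A$. Let the chains belonging to $\theta$ be $v_{a,1},\dots,v_{a,\ell_a}$ for $1\le a\le b$, where $\ell_1\ge\dots\ge\ell_b$ and
$$
(A-\theta)v_{a,r}=v_{a,r-1},\qquad v_{a,0}=0.
$$
Let $p_1>\dots>p_\alpha$ be the distinct lengths, with $p_j$ occurring $\beta_j$ times. Then $k=\sum_jp_j\beta_j$.

Put $x_a=v_{a,1}$, and let $y_a$ be the row vector giving the coordinate along $v_{a,\ell_a}$. These are right and left eigenvectors of $A$. For a $d\times d$ matrix $B$, write
$$
[B]=(y_aBx_{a'})_{1\le a,a'\le b}.
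$$
Given a $b\times b$ matrix $n$, take its principal submatrix indexed by the chains of length at least $p_j$. Split it according to length $>p_j$ or $=p_j$, and form the Schur complement:
$$
\begin{pmatrix}n_j^{\rm I}&n_j^{\rm II}\\ n_j^{\rm III}&n_j^{\rm IV}\end{pmatrix},
\qquad
\Sigma_j(n)=n_j^{\rm IV}-n_j^{\rm III}(n_j^{\rm I})^{-1}n_j^{\rm II}.
$$
For $j=1$ the first block is empty, with determinant $1$, and $\Sigma_1(n)=n_1^{\rm IV}$.

### Fluctuations

Fix a finite set $\Xi\subset S$. Choose one of the two centrings $g_N=G$ or $g_N=G_N$, and put
$$
E_N=\sqrt N\,(W_N-g_N).
$$
Quantities that are undefined on an event of vanishing probability may be given any value there. We write $o_{\mathbb P}$ for "little $o$ in probability".

**(H2)** The family $(E_N(\xi))_{\xi\in\Xi}$ converges in law to some $(X_\xi)_{\xi\in\Xi}$. Moreover, for each $\xi\in\Xi$,
$$
E_N^{(r)}(\xi)=o_{\mathbb P}\big(N^{r/(2\nu p_1)}\big)\qquad(1\le r<\nu p_1), \tag{3}
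$$
$$
(g_N-G)^{(r)}(\xi)=o_{\mathbb P}\big(N^{-1/2}\big)\qquad(0\le r<\nu). \tag{4}
$$

**(H3)** For each $\xi\in\Xi$, the blocks $m_j^{\rm I}$ of $m=[X_\xi]$ are almost surely invertible.

Hypothesis (H3) says exactly that the matrices
$$
M_{\xi,j}=\theta^2c^{-p_j}\,\Sigma_j(m)
$$
are defined. It is vacuous if all blocks of $\theta$ have the same size.

List the $\nu k$ outliers near $\xi$ by decreasing distance from $\xi$, breaking ties by argument. Cut the list into consecutive groups of sizes $\nu p_1\beta_1,\dots,\nu p_\alpha\beta_\alpha$. Let $\Lambda^N_{\xi,j}$ be the multiset of the numbers
$$
N^{1/(2\nu p_j)}(\lambda-\xi),\qquad \lambda\text{ in the $j$th group}.
$$

**Theorem 2 (fluctuations).** *Assume (H1) and (H2).*

*(a) Under (H3), the multisets $\Lambda^N_{\xi,j}$ converge in law, jointly in $\xi$ and $j$, to the multisets $\Lambda_{\xi,j}$ of roots of*
$$
t\longmapsto\det\big(t^{\nu p_j}-M_{\xi,j}\big).
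$$
*Thus $\Lambda_{\xi,j}$ consists of all $(\nu p_j)$th roots of the eigenvalues of $M_{\xi,j}$.*

*(b) Suppose that $m=[X_\xi]$ has a density on the complex matrices, or is Hermitian and has a density on the Hermitian matrices. Then (H3) holds at $\xi$, and each $\Sigma_j(m)$ has a density in the same sense. Moreover, $\mathbb P(t\in\Lambda_{\xi,j})=0$ for every $t\in\mathbb C$, so the limit has no deterministic coordinate.*

To obtain convergence of vectors, put each multiset in uniformly random order.

**Comparison with [R].** Hypothesis (H1) follows from the convergence of the spectral measure and Assumptions 2.1 and 2.2 of [R]. The two alternatives in Assumption 2.6 of [R] are our two centrings. They require convergence in law of $(E_N(\xi))_\xi$ and tightness of all derivatives of $E_N$ at $\xi$, which is stronger than (3).

Condition (4) is trivial for $g_N=G$. For $g_N=G_N$ and $\nu=1$, it is condition (0′) of [R]. Our $m$ is Rochet's matrix $(m^{\theta_i,n}_{k,\ell})$, and (H3) is the assertion, made in his Remark 2.8, that the inverse in his formula exists.

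## 3. One column operation

**Lemma 3.** *Fix $j$ and put*
$$
p=p_j,\qquad \gamma=\sum_a\min(\ell_a,p),\qquad q=\sum_{a:\,\ell_a<p}\ell_a.
$$
*Suppose that $h\to0$, $w/h\to s$ and $B_h\to B$. Let $n=[B]$, and assume that $n_j^{\rm I}$ is invertible. Then*
$$
h^{-\gamma}\det(\theta+w-A-h^pB_h)\longrightarrow C\,s^q\det\big(s^p-\Sigma_j(n)\big),
$$
*where $C\neq0$ does not depend on $s$. If $w$, $s$ and $B_h$ depend on a parameter, with $s$ bounded and the assumed convergences uniform, then this convergence is uniform.*

*Proof.* Write the matrix in the Jordan basis. For each chain $a$, replace the column that is the image of $x_a$ by the image of
$$
x_a(w)=v_{a,1}+wv_{a,2}+\dots+w^{\ell_a-1}v_{a,\ell_a}.
$$
This adds a combination of other columns, so the determinant is unchanged. By the telescoping identity (1), the new column is
$$
w^{\ell_a}v_{a,\ell_a}-h^pB_hx_a(w).
$$
Divide it by $h^{\min(\ell_a,p)}$. Since $x_a(w)\to x_a$, the result tends to
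$$
u_a=\begin{cases}
-Bx_a,&\ell_a>p,\\
s^pv_{a,\ell_a}-Bx_a,&\ell_a=p,\\
s^{\ell_a}v_{a,\ell_a},&\ell_a<p.
\end{cases}
$$

The other $d-b$ columns tend to the corresponding columns of $\theta-A$. These vanish in the $b$ rows indexed by the vectors $v_{a,\ell_a}$. In the remaining rows they form an invertible matrix: it is $-I$ on the chains of $\theta$, and $\theta-A$ on the other generalized eigenspaces.

The limit is therefore a nonzero constant times
$$
\det(y_au_{a'})_{a,a'}=\det\begin{pmatrix}
-n_j^{\rm I}&-n_j^{\rm II}&0\\
-n_j^{\rm III}&s^p-n_j^{\rm IV}&0\\
*&*&\operatorname{diag}(s^{\ell_a})_{\ell_a<p}
\end{pmatrix}.
$$
By Schur's formula, this equals $\det(-n_j^{\rm I})\,s^q\det(s^p-\Sigma_j(n))$. In the uniform setting each column converges uniformly to a bounded limit, hence so does the determinant. ∎

## 4. Proof of the theorems

**Step 0: removing the randomness.** Let $Z_N$ list the random quantities in (H1), with $z$ restricted to a countable dense set of nonreal numbers. For Theorem 2, add the matrices $E_N(\xi)$ and the normalized quantities in (3) and (4). All coordinates other than the $E_N(\xi)$ have constant limits, so $Z_N$ converges in law in $\mathbb C^{\mathbb N}$.

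By Skorokhod's representation theorem we may assume that $Z_N$ converges almost surely. We then sample $(H_N,U_N)$ from its conditional law given $Z_N$, which preserves its law. It now suffices to argue for a fixed outcome outside a null set.

Both $\|W_N(z)\|$ and $|G_N(z)|$ are at most $1/\operatorname{dist}(z,\operatorname{spec}H_N)$. By Vitali's theorem, $W_N\to GI$ and $G_N\to G$ uniformly on compact subsets of $\Omega$.

**Step 1: location.** The identity $\det(I-PQ)=\det(I-QP)$ gives
$$
f_N(z):=\frac{\det(z-\widetilde H_N)}{\det(z-H_N)}=\det\big(I-W_N(z)A\big).
$$
On any compact subset of $\Omega$ and for large $N$, the zeros of $f_N$ are therefore the eigenvalues of $\widetilde H_N$, with multiplicity.

Locally uniformly, $f_N\to\det(I-GA)$. This limit is the product of $1-\theta G$ over all eigenvalues of $A$. Its zeros are the points of $S$, with orders $\nu k$.

The set $S$ and the norms $\|\widetilde H_N\|$ are bounded, so we may intersect $D$ with a large disc. Hurwitz's theorem now proves Theorem 1.

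**Step 2: one scale.** Fix $\xi$ and $j$. For $t$ in a compact set, put
$$
p=p_j,\qquad \eta=\eta_j=N^{-1/(2\nu p)},\qquad h=\eta^\nu,\qquad z=\xi+\eta t .
$$
Then $h^p=N^{-1/2}$. All estimates in this step are uniform in $t$.

If holomorphic functions $F_N$ tend to zero uniformly near $\xi$, Cauchy's estimates give, for each fixed $L$,
$$
F_N(z)=\sum_{r<L}F_N^{(r)}(\xi)\frac{(\eta t)^r}{r!}+o(\eta^L).
$$
Take first $F_N=W_N-g_N$ and $L=\nu p$. By (3) and $\eta\le\eta_1$, we get $E_N(z)\to X_\xi$.

Take next $F_N=g_N-G$ and $L=\nu$. By (4), we get $g_N(z)=G(z)+o(h)$. Hence, by (2),
$$
w:=1/g_N(z)-\theta=h\big(ct^\nu+o(1)\big).
$$

We have the exact identity
$$
I-W_N(z)A=g_N(z)\big(\theta+w-A-h^pB_h\big),\qquad B_h=\frac{E_N(z)A}{g_N(z)}.
$$
Here $B_h\to\theta X_\xi A$, and $[\theta X_\xi A]=\theta^2m$ because $Ax_a=\theta x_a$. Lemma 3, with $s=ct^\nu$, gives
$$
h^{-\gamma}f_N(\xi+\eta_jt)\longrightarrow C'\,t^{\nu q}\det\big(t^{\nu p_j}-M_{\xi,j}\big),\qquad C'\ne0. \tag{5}
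$$

**Step 3: counting.** By (5) and Hurwitz's theorem, for each $j$ there is a family of $\nu p_j\beta_j$ eigenvalues $\lambda$ whose rescaled positions $(\lambda-\xi)/\eta_j$ converge to $\Lambda_{\xi,j}$.

For $j<\alpha$ we have $\det m_{j+1}^{\rm I}=\det m_j^{\rm I}\,\det\Sigma_j(m)$, so $M_{\xi,j}$ is invertible. The $j$th family therefore lies at distance of exact order $\eta_j$ from $\xi$. The last family lies at distance $O(\eta_\alpha)$.

Since $\eta_{j+1}/\eta_j\to0$, the families are eventually disjoint and ordered by decreasing distance. Their sizes add up to $\nu k$, so by Step 1 they are exactly the groups in the statement. This holds for all $\xi$ and $j$ on the same outcome, which proves Theorem 2(a).

**Step 4: densities.** A nonzero polynomial vanishes only on a Lebesgue null set. Under the hypothesis of (b), it follows that $\det m_j^{\rm I}\ne0$ almost surely.

Conditionally on $m_j^{\rm I},m_j^{\rm II},m_j^{\rm III}$, the matrix $\Sigma_j(m)$ is a translate of $m_j^{\rm IV}$. Hence it has a density. For fixed $t$, the expression $\det(t^{\nu p_j}-\theta^2c^{-p_j}\Sigma)$ is a nonzero polynomial in $\Sigma$, also on Hermitian matrices. It is thus almost surely nonzero at $\Sigma_j(m)$. This proves (b). ∎

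## 5. Why the corrections are needed

Put $\varepsilon=N^{-1/2}$, fix a Hermitian $d\times d$ matrix $T$, and take
$$
H_N=\begin{pmatrix}\varepsilon T&I\\ I&0\end{pmatrix}\oplus\operatorname{diag}(1,-1,1,-1,\dots),
\qquad U_N=\begin{pmatrix}I\\0\end{pmatrix}.
$$
Then $\mu=\frac12(\delta_{-1}+\delta_1)$, $1/G(z)=z-1/z$, and $W_N=G\,(I-\varepsilon GT)^{-1}$. With $g_N=G$, we have $E_N\to G^2T$ locally uniformly on $\Omega$. Apart from $\pm1$, the eigenvalues of $\widetilde H_N$ are the solutions of
$$
\lambda-1/\lambda\in\operatorname{spec}(A+\varepsilon T).
$$

This model satisfies all assumptions of [R] once $d$ is twice the rank of $A$ and no entry of $T$ vanishes. Both conditions can be arranged in the examples below without changing the outliers. Pad $A$ and $T$ with zeros, then conjugate both by a generic unitary matrix $Q$. Since the padded $T$ is not scalar, each entry of $Q^*TQ$ is a nonzero real-analytic function of $Q$, and so is nonzero for generic $Q$.

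**The scalar factor and the density.** Take $A=(3/2)$ and $T=(1)$. At $\xi=2$ we have $c=5/4$ and $m=4/9$. Directly, $\sqrt N(\lambda-2)\to4/5$. This equals $\theta^2m/c$, whereas $\theta m=2/3$. The limit is deterministic, contrary to [R, Theorem 2.10(2)].

**Critical points.** Take $A=(2\mathrm i)$ and $T=(1)$. Then $S=\{\mathrm i\}$, $k=1$ and $\nu=2$. The outliers solve $(\lambda-\mathrm i)^2=\varepsilon\lambda$. There are two, at distance of order $N^{-1/4}$, whereas [R] predicts one at distance of order $N^{-1/2}$.

**Hypothesis (H3).** Take $\theta=3/2$ and
$$
A=\begin{pmatrix}\theta&1&0\\0&\theta&0\\0&0&\theta\end{pmatrix},\qquad
T=\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix}.
$$
Here $m_2^{\rm I}=0$, and
$$
\det(\theta+w-A-\varepsilon T)=w^3-2\varepsilon^2w-\varepsilon^2 .
$$
All three outliers near $2$ lie at distance of exact order $N^{-1/3}$. None has the rate $N^{-1/2}$ assigned to the block of size one. So the convergence statement fails for every labelling and every choice of limit matrix.

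## 6. The two ensembles of [R]

This section is not needed for Theorems 1 and 2. It shows that (H3) is no restriction in Rochet's applications.

**Lemma 4.** *Suppose that $X_\xi=V^*(Z+Y)V$, where $V$ is a fixed $K\times d$ matrix of rank $d$, and $Z$ and $Y$ are independent. Suppose that $Y=Y^{\mathsf T}$ and that the entries of $Y$ on and above the diagonal are independent and atomless. Then (H3) holds at $\xi$, and $\mathbb P(t\in\Lambda_{\xi,j})=0$ for all $t$ and $j$.*

*Proof.* Fix $j$ and $\tau\in\mathbb C$, and condition on $Z$. Consider the polynomial
$$
P(Y)=\det\begin{pmatrix}m_j^{\rm I}&m_j^{\rm II}\\ m_j^{\rm III}&m_j^{\rm IV}-\tau\end{pmatrix}.
$$
Let $e$ be the size of this matrix. The part of $P$ of degree $e$ is $\det(LYR)$, where $L$ has rows $y_aV^*$ and $R$ has columns $Vx_a$, for $a\le e$. Both have rank $e$.

At $Y=FF^{\mathsf T}$, with $F$ of size $K\times e$, this part equals $\det(LF)\det(F^{\mathsf T}R)$. That is a product of two nonzero polynomials in $F$, so $P\not\equiv0$.

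A nonzero polynomial in independent atomless variables is almost surely nonzero, by induction on the number of variables. Taking $\tau=0$ gives (H3). The identity $P=\det m_j^{\rm I}\,\det(\Sigma_j(m)-\tau)$ gives the second claim. ∎

Call a centred, jointly Gaussian matrix $Y$ *admissible* if its entries have positive variance, entries belonging to different unordered pairs of indices are independent, and one of the following holds:

- $Y=Y^{\mathsf T}$;
- for $r\ne s$, $\ \mathbb EY_{rs}^2=\mathbb EY_{rs}\overline{Y_{sr}}=0$ and $\mathbb E|Y_{rs}|^2=\mathbb E|Y_{sr}|^2$.

The conclusion of Lemma 4 holds for every admissible $Y$. Indeed, in the second case the symmetric and antisymmetric parts of $Y$ are uncorrelated, hence independent. The antisymmetric part can then be moved into $Z$.

### Unitarily invariant matrices

Suppose that $H_N$ is invariant in law under unitary conjugation and independent of $U_N$. Assume that its spectral measure $\mu_N$ tends weakly in probability to $\mu$, which is not a point mass. Assume also the first condition in (H1), and (4) with $g_N=G_N$.

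The other hypotheses follow from the Gaussian representation of Haar columns, an idea used for Hermitian perturbations in [BGM]. This replaces the Weingarten calculus in the appendix of [R].

We may take $H_N=\operatorname{diag}(\lambda_i)$ and $U_N=N^{-1/2}\Gamma C_N^{-1/2}$. Here $\Gamma$ is an independent $N\times d$ standard complex Gaussian matrix with rows $\zeta_i^*$, and $C_N=\Gamma^*\Gamma/N\to I$.

For a bounded continuous function $\varphi$, put $a_i=\varphi(\lambda_i)-\int\varphi\,d\mu_N$. Since $\sum_i a_i=0$,
$$
\sqrt N\Big(U_N^*\varphi(H_N)U_N-\int\varphi\,d\mu_N\Big)
=C_N^{-1/2}\Big(\frac1{\sqrt N}\sum_ia_i(\zeta_i\zeta_i^*-I)\Big)C_N^{-1/2}.
$$
Conditionally on $H_N$, the summands are independent and centred, with bounded third moments. Their averaged covariances converge in probability. Lyapunov's theorem gives a joint Gaussian limit for any finite family of functions $\varphi$.

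Take functions equal to powers of $(z-x)^{-1}$ near $\operatorname{supp}\mu$. This proves (H1) and (H2), with centred Gaussian limits satisfying
$$
\mathbb E\,(X_\xi)_{rs}(X_{\xi'})_{r's'}=\delta_{rs'}\delta_{sr'}\,\Phi(\xi,\xi'),\qquad
\mathbb E\,(X_\xi)_{rs}\overline{(X_{\xi'})_{r's'}}=\delta_{rr'}\delta_{ss'}\,\Phi(\xi,\overline{\xi'}),
$$
where
$$
\Phi(z,z')=\int\frac{\mu(dx)}{(z-x)(z'-x)}-G(z)G(z').
$$
Since $\mu$ is not a point mass, $\Phi(\xi,\bar\xi)>0$. Thus $X_\xi$ is admissible and Lemma 4 applies.

Suppose further that $\xi$ is nonreal and the support has at least three points. The map $x\mapsto(\xi-x)^{-1}$ sends $\mathbb R$ injectively into a circle, so its real and imaginary parts have a nonsingular covariance matrix under $\mu$. The Hermitian and anti-Hermitian parts of $X_\xi$ then have a joint density. Hence $m$, a surjective linear image of $X_\xi$, has a density, and Theorem 2(b) applies.

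### Wigner matrices

Let $\sqrt N H_N$ be real symmetric or complex Hermitian, with independent centred entries whose laws do not depend on $N$. The off-diagonal entries are identically distributed, with variance $\sigma^2>0$ and finite fifth moment. In the complex case their real and imaginary parts are independent and identically distributed. The diagonal entries are identically distributed with finite third moment.

Let $U_N$ be a fixed $K\times d$ isometry $V$ padded with zero rows. The measure $\mu$ is the semicircle law, and $\|H_N\|\to2\sigma$ by the Bai–Yin theorem.

As in [R], the model-specific input is from Pizzo, Renfrew and Soshnikov [PRS, Proposition 2.1 and Theorems 2.1, 2.3, 2.5, 2.7]. Their results give the following.

- For $\varphi$ smooth near $[-2\sigma,2\sigma]$, each sequence $\sqrt N\big(\varphi(H_N)_{rs}-\delta_{rs}\int\varphi\,d\mu\big)$ is tight.
- The $K\times K$ corner of $\sqrt N\big((z-H_N)^{-1}-G(z)\big)$ converges in finite-dimensional distributions on $\Omega$ to $G(z)^2(Z+Y(z))$. Here $Z$ has the law of the corner of $\sqrt NH_N$, and $Y$ is an independent centred Gaussian field.
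- Each $Y(z)$ has the independence and symmetry properties in the definition of admissibility. Each of its entries has variance at least $\sigma^4\Phi(z,\bar z)>0$.

So (H1) and (H2) hold with $g_N=G$, and Lemma 4 applies.

The relation $z=1/G(z)+\sigma^2G(z)$ shows that each eigenvalue $\theta$ with $|\theta|>\sigma$ gives the single point $\xi=\theta+\sigma^2/\theta$. There $\nu=1$ and $c^{-1}=1-\sigma^2/\theta^2$. Theorem 2(a) therefore holds with
$$
M_{\xi,j}=\Big(1-\frac{\sigma^2}{\theta^2}\Big)^{p_j}\,\Sigma_j\big([\,V^*(Z+Y(\xi))V\,]\big),
$$
and the limit has no deterministic coordinate.

## References

[BGM] F. Benaych-Georges, A. Guionnet, M. Maïda, *Fluctuations of the extreme eigenvalues of finite rank deformations of random matrices*, Electron. J. Probab. 16 (2011), 1621–1662.

[BN] F. Benaych-Georges, R. R. Nadakuditi, *The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices*, Adv. Math. 227 (2011), 494–521.

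[BR] F. Benaych-Georges, J. Rochet, *Outliers in the Single Ring Theorem*, Probab. Theory Related Fields 165 (2016), 313–363; arXiv:1308.3064.

[L] V. B. Lidskii, *Perturbation theory of non-conjugate operators*, USSR Comput. Math. Math. Phys. 6 (1966), 73–85.

[LN] H. Langer, B. Najman, *Remarks on the perturbation of analytic matrix functions III*, Integral Equations Operator Theory 15 (1992), 796–806.

[MBO] J. Moro, J. V. Burke, M. L. Overton, *On the Lidskii–Vishik–Lyusternik perturbation theory for eigenvalues of matrices with arbitrary Jordan structure*, SIAM J. Matrix Anal. Appl. 18 (1997), 793–817.

[PRS] A. Pizzo, D. Renfrew, A. Soshnikov, *Fluctuations of matrix entries of regular functions of Wigner matrices*, J. Stat. Phys. 146 (2012), 550–591; arXiv:1103.1170.

[R] J. Rochet, *Complex outliers of Hermitian random matrices*, arXiv:1507.00455; J. Theoret. Probab., doi:10.1007/s10959-016-0686-4.

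[Ra] A. B. Rajagopalan, *Outlier eigenvalue fluctuations of perturbed iid matrices*, arXiv:1507.01441.

[SZ] J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007), 2095–2141; arXiv:math/0312166.

[T] T. Tao, *Outliers in the spectrum of iid matrices with bounded rank perturbations*, Probab. Theory Related Fields 155 (2013), 231–263.
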